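# Normal subgroups and support τ-tilting modules: a proof by one splitting lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshio and Kozakai determined which support τ-tilting modules of a finite group are induced from invariant support τ-tilting modules of a normal subgroup. We deduce their theorem, and its block version, from one short lemma on Ext-projective modules. The lemma treats induction and restriction at once and requires no computation with the Auslander–Reiten translate. It also shows that their relative projectivity hypothesis is redundant.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Algebras and modules are finite dimensional over $k$, and $\otimes=\otimes_k$. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$. The classes $\operatorname{add}M$ and $\operatorname{Fac}M$ consist of the direct summands and the quotients, respectively, of the modules $M^n$. We write $M=_{\rm add}N$ if $\operatorname{add}M=\operatorname{add}N$. Support τ-tilting modules are taken up to $=_{\rm add}$ and ordered by $M\ge N\iff N\in\operatorname{Fac}M$.

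Let $G$ be a normal subgroup of a finite group $\tilde G$, and put $\operatorname{Ind}=\operatorname{Ind}_G^{\tilde G}$ and $\operatorname{Res}=\operatorname{Res}_G^{\tilde G}$. A $kG$-module $M$ is *invariant* if $xM\cong M$ for all $x\in\tilde G$. A $k\tilde G$-module $L$ is *relatively $G$-projective* if $L\mid\operatorname{Ind}\operatorname{Res}L$.

**Theorem 1.** *For a support τ-tilting $k\tilde G$-module $L$, the following are equivalent.*

1. *$L=_{\rm add}\operatorname{Ind}M$ for some invariant support τ-tilting $kG$-module $M$.*
2. *$\operatorname{Ind}\operatorname{Res}L\in\operatorname{add}L$, and $L$ is relatively $G$-projective.*
3. *$S\otimes L\in\operatorname{add}L$ for every simple $k[\tilde G/G]$-module $S$.*
4. *$\operatorname{Ind}\operatorname{Res}L\in\operatorname{Fac}L$.*

*If these hold and $(L,P)$ is a support τ-tilting pair, then so is $(\operatorname{Res}L,\operatorname{Res}P)$. Moreover, $\operatorname{Ind}$ and $\operatorname{Res}$ induce mutually inverse poset isomorphisms between the invariant support τ-tilting $kG$-modules and the support τ-tilting $k\tilde G$-modules satisfying these conditions.*

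Without condition (4), this is the main result of Koshio and Kozakai [KK, Theorems 1.2 and 1.3].

### Previous proofs

The proof in [KK] has four parts:

- Syzygy arguments show that τ commutes with induction, and with restriction of relatively projective modules.
- Restriction is then handled by a maximality criterion for τ-rigid pairs.
- Induction is handled by a separate theorem of Koshio [K, Theorem 3.2], proved with approximation sequences following Zhang and Huang [ZH].
- A decomposition of tensor products with rigid modules gives (2)⇔(3).

Kimura, Koshio, Kozakai, Minamoto and Mizuno [KKKMM] extended the correspondence to skew group algebras and strongly graded algebras. Their treatment of modules also uses the commutation of τ with both functors and the decomposition of tensor products. They prove a version for silting complexes as well, and compare it with the module version via $H^0$. They observe that relative projectivity can be dropped from (2) when the quotient is a $p$-group or a $p'$-group [KKKMM, §2.2].

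Breaz, Marcus and Modoi [BMM, §2] showed that a suitable functor $F$ with right adjoint $E$ sends the two-term silting complex of $M$ to a silting complex exactly when $EFM\in\operatorname{Fac}M$. To obtain $EFM\in\operatorname{add}M$, they assume in addition a compatibility with τ. For restriction, they verify it when the index is prime to $p$.

### What is new

We replace all four parts of the original proof by Lemma 2, which splits the counit of an adjunction. No commutation with τ, syzygies, approximation sequences or silting complexes are needed, and a single argument serves for both functors.

The hypothesis $EFM\in\operatorname{Fac}M$ of Proposition 3 is taken from [BMM], whose result already implies that $FM$ is support τ-tilting. The new point is that, for faithful functors adjoint on both sides, this hypothesis alone forces $M\mid EFM$ and $EFM\in\operatorname{add}M$. This is what makes the two maps in Theorem 1 inverse to each other. It also gives (4)⇒(2) for an arbitrary quotient $\tilde G/G$, which to my knowledge is new.

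## 2. Two standard facts

Let $\Lambda$ be an algebra. A pair $(M,P)$ with $P$ projective is a *support τ-tilting pair* if
$$\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)\quad\text{and}\quad |M|+|P|=|\Lambda|,$$
where $|X|$ counts the non-isomorphic indecomposable summands of $X$. A module $M$ is *support τ-tilting* if there is such a pair $(M,P)$.

For a class $\mathcal T$ of modules, its class of *Ext-projectives* is
$$\mathcal P(\mathcal T)=\{X\in\mathcal T:\operatorname{Ext}^1(X,Y)=0\text{ for all }Y\in\mathcal T\}.$$

The proof of Theorem 1 uses only the following two facts from τ-tilting theory. Both concern a single algebra.

**(A)** *A module $M$ is support τ-tilting if and only if $\mathcal P(\operatorname{Fac}M)=\operatorname{add}M$. In that case $\operatorname{Fac}M$ is closed under extensions.*

This restates [AIR, Theorem 2.7], the result that makes $\ge$ a partial order. It says that $M\mapsto\operatorname{Fac}M$ is a bijection from support τ-tilting modules to functorially finite torsion classes, with inverse given by taking Ext-projectives. For the "if" direction, recall that $\operatorname{Ext}^1(M,\operatorname{Fac}M)=0$ is equivalent to τ-rigidity of $M$ and makes $\operatorname{Fac}M$ a functorially finite torsion class ([AS]; see [AIR, Proposition 1.2]).

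**(B)** *If $M$ is support τ-tilting, then $(M,P)$ is a support τ-tilting pair if and only if $\operatorname{add}P$ is the class of all projective modules $Q$ with $\operatorname{Hom}(Q,M)=0$.*

See [AIR, Propositions 2.2 and 2.3].

## 3. The splitting lemma

Let $\Lambda$ and $\Gamma$ be algebras. Call $k$-linear functors
$$F:\operatorname{mod}\Lambda\to\operatorname{mod}\Gamma,\qquad E:\operatorname{mod}\Gamma\to\operatorname{mod}\Lambda$$
a *faithful Frobenius pair* if both are faithful and each is left adjoint to the other. Fix such a pair. The definition is symmetric, so everything in this section also holds with $F$ and $E$ interchanged.

Both functors are exact, being left and right adjoints. Both preserve projectives, since their right adjoints are exact. Applying $F$ to a projective resolution of $X$ therefore gives
$$\operatorname{Ext}^1_\Gamma(FX,Y)\cong\operatorname{Ext}^1_\Lambda(X,EY).$$
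The counit $EFX\to X$ becomes a split epimorphism after applying $F$, by the triangle identity. Since $F$ is exact and faithful, the counit is surjective.

**Lemma 2.** *Let $\mathcal T\subseteq\operatorname{mod}\Lambda$ and $\mathcal U\subseteq\operatorname{mod}\Gamma$ be closed under quotients, with $F\mathcal T\subseteq\mathcal U$ and $E\mathcal U\subseteq\mathcal T$. If $X\in\mathcal P(\mathcal T)$, then $FX\in\mathcal P(\mathcal U)$ and $X\mid EFX$.*

*Proof.* For $Y\in\mathcal U$ we have $\operatorname{Ext}^1(FX,Y)\cong\operatorname{Ext}^1(X,EY)=0$. This proves the first claim. The counit sequence
$$0\to K\to EFX\to X\to0$$
splits after applying $F$, so $FK$ is a quotient of $FEFX\in\mathcal U$. Hence $FK\in\mathcal U$ and $EFK\in\mathcal T$. But $K$ is a quotient of $EFK$, so $K\in\mathcal T$. Thus $\operatorname{Ext}^1(X,K)=0$, and the sequence splits. ∎

**Proposition 3.** *Let $(M,P)$ be a support τ-tilting pair for $\Lambda$ with $EFM\in\operatorname{Fac}M$. Then $M\mid EFM$, $EFM\in\operatorname{add}M$, and $(FM,FP)$ is a support τ-tilting pair for $\Gamma$.*

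*Proof.* Put $\mathcal T=\operatorname{Fac}M$ and $\mathcal U=\operatorname{Fac}FM$. Exactness and the hypothesis give $F\mathcal T\subseteq\mathcal U$ and $E\mathcal U\subseteq\mathcal T$, so Lemma 2 applies in both directions. By (A), $\mathcal P(\mathcal T)=\operatorname{add}M$.

Applied to $M$, the lemma gives $M\mid EFM$ and $FM\in\mathcal P(\mathcal U)$. Applied to any $Y\in\mathcal P(\mathcal U)$, it gives $EY\in\operatorname{add}M$ and $Y\mid FEY$, whence $Y\in\operatorname{add}FM$. Therefore $\mathcal P(\mathcal U)=\operatorname{add}FM$, and $FM$ is support τ-tilting by (A). The case $Y=FM$ gives $EFM\in\operatorname{add}M$.

It remains to check (B). The module $FP$ is projective, and $\operatorname{Hom}(FP,FM)\cong\operatorname{Hom}(P,EFM)=0$. Conversely, let $Q$ be projective with $\operatorname{Hom}(Q,FM)=0$. Then $EQ$ is projective and $\operatorname{Hom}(EQ,M)=0$, so $EQ\in\operatorname{add}P$. The surjection $FEQ\to Q$ splits, so $Q\in\operatorname{add}FP$. ∎

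## 4. Proof of Theorem 1

Let $M$ be a $kG$-module, $L$ a $k\tilde G$-module and $V$ a $k[\tilde G/G]$-module. We use four textbook facts [Al, §8].

- **(G0)** $\operatorname{Ind}$ and $\operatorname{Res}$ form a faithful Frobenius pair.
- **(G1)** $\operatorname{Res}L$ is invariant. If $M$ is invariant, then $\operatorname{Res}\operatorname{Ind}M\in\operatorname{add}M$.
- **(G2)** $V\otimes\operatorname{Ind}M\in\operatorname{add}\operatorname{Ind}M$.
- **(G3)** $\operatorname{Ind}\operatorname{Res}L\cong k[\tilde G/G]\otimes L$.

Here (G0) is Frobenius reciprocity. For (G1), the action of $x$ gives $x\operatorname{Res}L\cong\operatorname{Res}L$, and Mackey's formula gives $\operatorname{Res}\operatorname{Ind}M\cong\bigoplus_{x\in[\tilde G/G]}xM$. Facts (G2) and (G3) follow from the identity $U\otimes\operatorname{Ind}N\cong\operatorname{Ind}(\operatorname{Res}U\otimes N)$, with $(U,N)=(V,M)$ and $(L,k)$ respectively.

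Now let $(L,P)$ be a support τ-tilting pair for $k\tilde G$.

**(1)⇒(3).** By (G2), $S\otimes L\in\operatorname{add}(S\otimes\operatorname{Ind}M)\subseteq\operatorname{add}\operatorname{Ind}M=\operatorname{add}L$.

**(3)⇒(4).** By (G3), a composition series of $k[\tilde G/G]$ gives a filtration of $\operatorname{Ind}\operatorname{Res}L$ with factors $S\otimes L$. These lie in $\operatorname{Fac}L$, which is closed under extensions. (This filtration is also used in [KK] and [KS].)

**(4)⇒(1) and (2).** Apply Proposition 3 with $F=\operatorname{Res}$. Its conclusions are that (2) holds and that $(\operatorname{Res}L,\operatorname{Res}P)$ is a support τ-tilting pair. In particular $\operatorname{Ind}\operatorname{Res}L=_{\rm add}L$. By (G1), condition (1) holds with $M=\operatorname{Res}L$.

**(2)⇒(4).** This holds because $\operatorname{add}L\subseteq\operatorname{Fac}L$.

**The poset isomorphism.** Let $M$ be an invariant support τ-tilting $kG$-module. By (G1), Proposition 3 applies with $F=\operatorname{Ind}$. So $\operatorname{Ind}M$ is support τ-tilting, it satisfies (1), and $\operatorname{Res}\operatorname{Ind}M=_{\rm add}M$. Together with the step (4)⇒(1), this shows that $\operatorname{Ind}$ and $\operatorname{Res}$ induce mutually inverse bijections. Both functors are exact, so both bijections preserve the order. ∎

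## 5. Blocks

Let $B$ be a block of $kG$ with identity $e$ and inertial group $I\le\tilde G$. Let $\tilde B$ be a block of $k\tilde G$ covering $B$. We use the Fong–Reynolds theorem [Li, Theorem 6.8.3], which is needed to state the result. It provides a block $\beta$ of $kI$ covering $B$ whose identity $f$ satisfies
$$1_{\tilde B}=\sum_{x\in[\tilde G/I]}xfx^{-1}.$$
It also says that $\operatorname{Ind}_I^{\tilde G}:\operatorname{mod}\beta\to\operatorname{mod}\tilde B$ is an equivalence, with quasi-inverse $L\mapsto L':=f\operatorname{Res}_I^{\tilde G}L$.

The next theorem is [KK, Theorems 1.5 and 1.6] with condition (4) added.

**Theorem 4.** *For a support τ-tilting $\tilde B$-module $L$, the following are equivalent.*

1. *$L=_{\rm add}\tilde B\operatorname{Ind}_G^{\tilde G}M$ for some $I$-invariant support τ-tilting $B$-module $M$.*
2. *$f\operatorname{Ind}_G^I\operatorname{Res}_G^IL'\in\operatorname{add}L'$, and $L'$ is relatively $G$-projective.*
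3. *$f(S\otimes L')\in\operatorname{add}L'$ for every simple $k[I/G]$-module $S$.*
4. *$f\operatorname{Ind}_G^I\operatorname{Res}_G^IL'\in\operatorname{Fac}L'$.*

*If these hold and $(L,P)$ is a support τ-tilting pair, then $(\operatorname{Res}_G^IL',\operatorname{Res}_G^IP')$ is a support τ-tilting pair for $B$. The functor $\tilde B\operatorname{Ind}_G^{\tilde G}$ induces a poset isomorphism from the $I$-invariant support τ-tilting $B$-modules onto the support τ-tilting $\tilde B$-modules satisfying these conditions.*

*Proof.* The idempotent $e$ is central in $kI$ and $ef\ne0$, so $ef=f$. We therefore have functors
$$F=f\operatorname{Ind}_G^I\cong\beta\otimes_B-:\operatorname{mod}B\to\operatorname{mod}\beta,\qquad E=\operatorname{Res}_G^I:\operatorname{mod}\beta\to\operatorname{mod}B.$$
We check (G0)–(G3) with $I$, $F$, $E$ in place of $\tilde G$, $\operatorname{Ind}$, $\operatorname{Res}$, and with the biexact functor $f(-\otimes-)$ in place of $\otimes$.

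For (G0), both adjunctions are inherited from Frobenius reciprocity, and $E$ is faithful. As a $(B,B)$-bimodule, $\beta$ is a nonzero summand of $kIe=\bigoplus_{x\in[I/G]}xB$. Each $xB$ is indecomposable, being the bimodule $B$ twisted on one side by an automorphism. By Krull–Schmidt, $xB\mid\beta$ for some $x$. So $F$ has the equivalence $xB\otimes_B-$ as a summand, and is faithful.

For the other facts, note that $FM\mid\operatorname{Ind}_G^IM$. This gives (G1). It also gives (G2), since
$$f(V\otimes FM)\mid f(V\otimes\operatorname{Ind}_G^IM)\cong(FM)^{\dim V}.$$
Multiplying the original isomorphism (G3) by $f$ gives its block form.

The argument of Section 4 now applies word for word to $B$ and $\beta$. In condition (2), relative projectivity follows from $L'\mid FEL'\mid\operatorname{Ind}_G^I\operatorname{Res}_G^IL'$.

Finally, we transport the result to $\tilde B$ by the equivalence $\operatorname{Ind}_I^{\tilde G}$. Distinct conjugates of $e$ are orthogonal, so $1_{\tilde B}e=f$. Hence, for every $B$-module $M$,
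$$\tilde B\operatorname{Ind}_G^{\tilde G}M\cong k\tilde Gf\otimes_{kG}M\cong\operatorname{Ind}_I^{\tilde G}FM.\tag{$*$}$$
This identifies the resulting functor with the one in the statement. ∎

## 6. Applications

The two applications in [KK] follow quickly.

**Corollary 5** ([KK, Theorems 1.8 and 3.10]). *If $\tilde G/G$ is a $p$-group, then $\operatorname{Ind}$ induces a poset isomorphism from the invariant support τ-tilting $kG$-modules onto all support τ-tilting $k\tilde G$-modules. If $I/G$ is a $p$-group, it induces one from the $I$-invariant support τ-tilting $B$-modules onto all support τ-tilting $\tilde B$-modules.*

*Proof.* The only simple module of a $p$-group is trivial, so condition (3) always holds.

In the block case we must also show that $\tilde B\operatorname{Ind}M\cong\operatorname{Ind}M$ for a $B$-module $M$. Since $M$ is a quotient of $EFM$, the module $\operatorname{Ind}_G^IM$ is a quotient of $\operatorname{Ind}_G^IEFM\cong k[I/G]\otimes FM$. The latter is filtered by copies of $FM$, so it lies in $\beta$. Thus $\operatorname{Ind}_G^IM=FM$, and $(*)$ gives the claim. ∎

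**Corollary 6** ([KK, Theorem 1.4]). *The group $\tilde G$ has a proper normal subgroup of $p$-power index if and only if no indecomposable τ-rigid $k\tilde G$-module has a Sylow $p$-subgroup as a vertex.*

*Proof.* Let $G$ be such a subgroup, and let $X$ be indecomposable and τ-rigid. As recalled after (A), $X\in\mathcal P(\operatorname{Fac}X)$ and $\operatorname{Fac}X$ is closed under extensions. By (G3), $\operatorname{Ind}\operatorname{Res}X$ is filtered by copies of $X$, so it lies in $\operatorname{Fac}X$. Lemma 2, applied to $\operatorname{Fac}X$ and $\operatorname{Fac}\operatorname{Res}X$, gives $X\mid\operatorname{Ind}\operatorname{Res}X$. So the vertices of $X$ lie in $G$, which contains no Sylow $p$-subgroup of $\tilde G$.

If there is no such subgroup, then $\operatorname{Ext}^1_{k\tilde G}(k,k)\cong\operatorname{Hom}(\tilde G,(k,+))=0$. Since $\operatorname{Fac}k=\operatorname{add}k$, the trivial module is τ-rigid. Its vertices are the Sylow $p$-subgroups. ∎

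**Remark.** In [KK] and [KKKMM], the equivalence (2)⇔(3) is proved for all modules $L$ with $\operatorname{Ext}^1(L,L)=0$. In that generality relative projectivity cannot be dropped. Take $p=3$, $\tilde G=S_3$, $G=1$ and $L=k\tilde G\oplus k$. Then $\operatorname{Ext}^1(L,L)=0$, and the free module $\operatorname{Ind}\operatorname{Res}L$ lies in $\operatorname{add}L$, but $L$ is not projective. Lemma 2 gives more because it uses the vanishing of $\operatorname{Ext}^1(L,-)$ on all of $\operatorname{Fac}L$.
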